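\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wtil}[1]{\widetilde{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
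\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the direct summands of minus class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Galois modules occur as minus class groups of CM-extensions
with a given finite Galois group, up to isomorphism and apart from a
cohomologically trivial direct summand.
Ramification imposes a necessary condition, which Greither and Kataoka showed
in the abelian case to be sufficient modulo a coarse equivalence relation.
We prove sufficiency for the modules themselves, for every group and at all odd
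primes simultaneously.
The main tool is a refinement of Moret-Bailly's method that removes unwanted
ramified primes from a torsor without multiplying the remaining ones.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the realization problem of Greither and
Kataoka \cite{GK2}.
Fix a finite group $G$, not necessarily abelian, and a central element $j\in G$
of order two.
By a \emph{CM $G$-extension} we mean a Galois extension $L/K$ with group $G$ in
which $K$ is totally real and $L$ is a CM-field with complex conjugation $j$.
We put
\[
\Z'=\Z[1/2],\qquad R=\Z'[G]/(1+j),\qquad X^-=R\otimes_{\Z[G]}X,
\]
and we abbreviate ``cohomologically trivial'' to ``c.t.''
The question is: which finite $R$-modules arise from the minus class groups
$\Cl_L^-$?

Let us recall what is known.
If one ignores the Galois action, every finite abelian $p$-group is the $p$-part
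of a class group (Yahagi \cite{Ya}), and every finite abelian group is an
$S$-class group (Perret \cite{Pe}); direct summands of class groups were studied
by Sonn \cite{So}.
For the action of a $p$-group on the $p$-part of a class group of a totally real
field there is no restriction at all.
This follows from Ozaki's theorem \cite{Oz,HMR}, as explained in
\cite[Remark 2.14]{GK2}; see also Kataoka--Ozaki \cite{KO} for unit groups.
These equivariant results concern one prime $p$ and groups of $p$-power order.

Minus class groups, on the other hand, are constrained by ramification.
This goes back to Ritter--Weiss \cite{RW}, Kurihara \cite{Ku} and
Atsuta--Kataoka \cite{AK}.
Greither and Kataoka expressed the constraint by means of an equivalence relation
$\sim$ on finite modules \cite{GK1}, and later extended this description to some
non-abelian extensions \cite{GK3}.
For $G=\Gamma\times\langle j\rangle$ with $\Gamma$ abelian of odd order, they
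proved that every equivalence class satisfying the constraint contains a minus
class group \cite[Theorem 1.2]{GK2}.

The relation $\sim$ forgets much more than c.t.\ summands.
If $\Gamma$ has prime order $p$, it remembers a single integer, and the
indecomposable modules $\Z/p^a$ and $\Z[\zeta_p]/(1-\zeta_p)^a$ with $a\geq1$,
none of which is c.t., are all equivalent.
Here we show that the modules themselves can be prescribed.
The result is stated in \S\ref{ss:1-1}, and the method is described in
\S\ref{ss:1-2}.

\subsection{Realization up to isomorphism}\label{ss:1-1}

We write $\cG_E$ for the absolute Galois group of a field $E$, and $\mu(L)$ for
the group of roots of unity in $L$.
A \emph{local type} is a pair $t=(E,\rho)$, where $E$ is a finite extension of
some $\Q_\ell$ and $\rho:\cG_E\to G$ is a continuous homomorphism.
Types are considered up to isomorphism of $E$ and conjugation in $G$.
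We call $t$ \emph{negligible} if the image of inertia is a $2$-group or contains
$j$, and \emph{essential} otherwise.
A CM $G$-extension $L/K$ has a type at each finite place of $K$.
The essential ones, counted with multiplicity, form a finite list.

To each type $t$ is attached an explicit $R$-lattice $W_t$, which we recall in
\S\ref{ss:local}.
A finite $R$-module $M$ is called \emph{admissible for $t_1,\dots,t_s$} if there
is an exact sequence
\begin{equation}\label{eq:adm}
0\to P\to W_{t_1}\oplus\dots\oplus W_{t_s}\oplus F\to M\to0
\end{equation}
with $F$ free of finite rank and $P$ projective.
It is \emph{admissible} if it is so for some list of types.
In the setting of \cite{GK2}, this says exactly that the equivalence class of $M$
is admissible in the sense of that paper (Proposition \ref{prop:compare}).

\begin{thm}\label{thm:main}
Let $t_1,\dots,t_s$ be essential types, where $s\geq0$, and let $M$ be a finite
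$R$-module. The following are equivalent:
\begin{itemize}
\item[(i)] $M$ is admissible for $t_1,\dots,t_s$.
\item[(ii)] There is a CM $G$-extension $L/K$ with $\mu(L)=\{\pm1\}$, whose
essential types are exactly $t_1,\dots,t_s$, such that
\[
\Cl_L^-\simeq M\oplus Q
\]
as $R$-modules, with $Q$ cohomologically trivial.
\end{itemize}
In \textup{(ii)}, the field $L$ can be chosen linearly disjoint from any given
number field.
\end{thm}

There is no hypothesis on $G$, and none on the odd primes dividing $\#M$.

By the Krull--Schmidt theorem, a finite $R$-module is a direct sum of
indecomposable modules in an essentially unique way.
Let us call the sum of those that are not c.t.\ the \emph{core} of the module.
Theorem \ref{thm:main} and Proposition \ref{prop:nec} give a complete
classification of cores and of summands.

\begin{cor}\label{cor:main}
Let $L/K$ run over the CM $G$-extensions with $\mu(L)=\{\pm1\}$.
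\begin{itemize}
\item[(1)] Up to isomorphism, the cores of the modules $\Cl_L^-$ are precisely
the admissible modules without nonzero c.t.\ direct summands.
\item[(2)] A finite $R$-module is a direct summand of some $\Cl_L^-$ if and only
if it is a direct summand of an admissible module.
\end{itemize}
\end{cor}

Here are two special cases.
\begin{itemize}
\item Every c.t.\ module is admissible, with $s=0$.
In particular, every finite $R$-module of order prime to $\#G$ is a direct
summand of a minus class group.
\item If $G$ is cyclic of order $2p$ with $p$ an odd prime, then all finite
$R$-modules are admissible by \cite[Theorem 4.1]{GK2}.
Thus each of them is a minus class group up to a c.t.\ summand.
\end{itemize}

The summand $Q$ cannot be omitted from Theorem \ref{thm:main}: without it the
statement is false for the cyclic group of order $58$ (Remark \ref{rem:Q}).
Our method gives no upper bound for $Q$, nor for the degree of $K$.

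\subsection{Removing ramified primes}\label{ss:1-2}

To split $M$ off $\Cl_L^-$, we need maps in both directions.
A map $\Cl_L^-\to M$ comes from an unramified extension of $L$, and a map
$M\to\Cl_L^-$ from a Kummer extension.
Together with $L/K$, these data form a torsor over $K$ under a finite group
scheme, and we have to control this torsor at every place.

Moret-Bailly's theorem \cite{MB1,MB2} produces torsors with prescribed local
behavior over an extension of the base field in which the given places split.
Each local condition is then repeated an uncontrolled number of times.
This is of no use here, since every essential place changes the cohomology of
$\Cl_L^-$.
We therefore prove a surgery theorem (Theorem \ref{thm:surgery}).
It joins several number fields carrying torsors into a single one, cancels bad
places in groups of a fixed size, and keeps each of the other bad places exactly
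once.
Its first consequence is the following.

\begin{thm}\label{thm:ram}
For any essential types $t_1,\dots,t_s$ and any number field $k$, there is a CM
$G$-extension $L/K$, with $L$ linearly disjoint from $k$, whose essential types
are exactly $t_1,\dots,t_s$.
\end{thm}

Over such an extension we construct the required torsor by global duality,
allowing auxiliary bad places, and we remove these by a second surgery.
One reciprocity obstruction appears along the way.
It is the trace of an endomorphism of the module $P$ in \eqref{eq:adm}, and it
vanishes because $P$ is projective.

\subsection{Organization of this paper}

Admissible modules are discussed in \S\ref{sec:adm}.
The surgery theorem occupies \S\ref{sec:surgery}, which is independent of the
rest of the paper.
Theorem \ref{thm:ram} is deduced from it in \S\ref{sec:ram}, and Theorem
\ref{thm:main} in \S\ref{sec:main}.

\section{Admissible modules}\label{sec:adm}

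The material in \S\S\ref{ss:local}--\ref{ss:compare} is essentially known; we
include the short proofs because $G$ is arbitrary.
In \S\ref{ss:trace} we prove the lemma on traces mentioned above.
We identify $R$ with $\Z'[G]\frac{1-j}{2}$.
Note that the functor $X\mapsto X^-$ is exact.

\subsection{The local lattices}\label{ss:local}

Let $t=(E,\rho)$ be a type, $D$ the image of $\rho$, and $E_\rho$ the fixed field
of its kernel.
Let $\cD_t\subset\Gal(E_\rho^{\mathrm{ur}}/E)$ be the discrete group of elements
that induce an integral power of Frobenius on the residue field.
It is a subgroup of $D\times\Z$ and an extension
\[
1\to\Z\to\cD_t\to D\to1,
\]
where $\Z$ is generated by the Frobenius of $E_\rho$.
Writing $\Delta\cD_t$ for the augmentation ideal, we define
$W_t=R\otimes_{\Z[\cD_t]}\Delta\cD_t$.
Thus for every $R$-module $X$ we have
\begin{equation}\label{eq:Z1}
\Hom_R(W_t,X)=Z^1(\cD_t,X).
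\end{equation}
If $X$ is finite, then $H^1(\cD_t,X)$ is the subgroup of $H^1(E,X)$ consisting of
the classes that become unramified over $E_\rho$.

We have $W_t=R\otimes_{\Z[D]}W_t^0$, where
$W_t^0=\Z[D]\otimes_{\Z[\cD_t]}\Delta\cD_t$ is the inertial lattice of
Gruenberg--Weiss \cite{GW} (see also \cite{RW}).
Local class field theory gives an exact sequence of $D$-modules
\begin{equation}\label{eq:UVW}
0\to\cO_{E_\rho}^\times\to V_t^0\to W_t^0\to0
\end{equation}
in which $V_t^0$ is c.t.

\begin{lem}\label{lem:negl}
If $t$ is negligible, then $W_t$ is c.t.
\end{lem}

\begin{proof}
Suppose that the inertia subgroup of $D$ is a $2$-group.
Then $E_\rho$ is unramified over the fixed field of every subgroup of odd order.
Hence $\cO_{E_\rho}^\times\otimes\Z'$ is c.t., and we conclude by \eqref{eq:UVW}.
If the inertia subgroup contains $j$, then $(j,0)$ is a central element of
$\cD_t$ acting as $-1$ on every $R$-module $X$.
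So $H^0(\cD_t,X)=H^1(\cD_t,X)=0$, and \eqref{eq:Z1} gives $W_t\simeq R$.
\end{proof}

\subsection{Admissibility of class groups}\label{ss:nec}

Put $W=W_{t_1}\oplus\dots\oplus W_{t_s}$.
A \emph{cohomological isomorphism} is a homomorphism that induces isomorphisms on
the Tate cohomology of all subgroups of $G$.
A finitely generated torsion-free $R$-module is projective if and only if it is
c.t.\ \cite[Chapter IX]{Se1}.
This implies the following.

\begin{lem}\label{lem:adm}
A finite $R$-module $M$ is admissible for $t_1,\dots,t_s$ if and only if there is
a cohomological isomorphism $u:W\to M$.
In that case, for every surjection $\pi:F\to M$ from a free module of finite
rank, the kernel of $(u,\pi):W\oplus F\to M$ is projective.
\end{lem}

By Lemma \ref{lem:negl}, negligible types can therefore be dropped from the list.

\begin{prop}\label{prop:nec}
Let $L/K$ be a CM $G$-extension with $\mu(L)=\{\pm1\}$.
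Then $\Cl_L^-$ is admissible for the essential types of $L/K$.
\end{prop}

\begin{proof}
We may use the types of all ramified finite places to form $W$.
Let $U$ be the group of unit ideles and $C_L$ the idele class group.
Since $(\cO_L^\times)^-=0$, the sequence
\[
0\to U^-\to C_L^-\to\Cl_L^-\to0
\]
is exact.
Let $G'\subset G$ have odd order.
Tate's isomorphism $\hat H^{i-2}(G',\Z)\simeq\hat H^i(G',C_L)$ shows that $j$
acts trivially on $\hat H^i(G',C_L)$.
Hence $C_L^-$ is c.t.
The factor of $U^-$ belonging to the archimedean and the unramified places is
also c.t.
So \eqref{eq:UVW} yields an exact sequence $0\to U^-\to V\to W\to0$ with $V$ c.t.

As $W$ is a lattice and $C_L^-$ is c.t., we have
$\Ext^1_R(W,C_L^-)=H^1(G,\Hom_{\Z'}(W,C_L^-))=0$.
Thus $U^-\to C_L^-$ extends to $V$.
The induced map $W\to\Cl_L^-$ is a cohomological isomorphism by the five lemma.
\end{proof}

This proves (ii) $\Rightarrow$ (i) in Theorem \ref{thm:main}, because the
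projection $M\oplus Q\to M$ is a cohomological isomorphism.

\subsection{Comparison with the equivalence relation}\label{ss:compare}

This subsection is not needed for the proof of Theorem \ref{thm:main}.
We use the notation $\Phi$, $\Omega$, $\omega^1$ and $\cZ^{\mathrm{adm}}$ of
\cite[\S2]{GK2}.

\begin{prop}\label{prop:compare}
Let $G=\Gamma\times\langle j\rangle$ with $\Gamma$ abelian of odd order.
A finite $R$-module $M$ is admissible if and only if its class lies in
$\cZ^{\mathrm{adm}}$.
\end{prop}

\begin{proof}
Let $t$ have inertia group $I$ and Frobenius $\varphi$.
By \cite[\S3]{AK} there is an exact sequence $0\to W_t\to R\to A_t\to0$ with
$A_t=(\Z[G/I]/(1-\varphi^{-1}+\#I))^-$.
The classes $\omega^1(A_t)$ generate $\cZ^{\mathrm{adm}}$, by
\cite[Lemma 2.7, Corollary 2.12 and Theorem 4.2]{GK2}, and
$\Phi(\omega^1(A_t))=\Omega W_t$ by \cite[Lemma 2.4]{GK2}.
Since $\Phi$ is injective, it suffices to show that \eqref{eq:adm} exists if and
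only if $\Phi(M)$ is projectively equivalent to $\Omega W$.

Given \eqref{eq:adm}, cover $W$ by a free module.
The kernel of the resulting free cover of $M$ is $\Omega W\oplus P$.
Conversely, suppose that $W$ and $M$ are quotients of finitely generated
projective modules $P_W$ and $P_M$ by isomorphic kernels.
The pushout of $P_W$ and $P_M$ over this kernel is an extension of $W$ by $P_M$,
hence is isomorphic to $W\oplus P_M$.
It is also an extension of $M$ by $P_W$.
Adding a projective module gives \eqref{eq:adm}.
\end{proof}

\subsection{A lemma on traces}\label{ss:trace}

The following notation will be used again in \S\ref{sec:main}.
Let $M$ be admissible for $t_1,\dots,t_s$, and choose $u$ and $\pi:F\to M$ as in
Lemma \ref{lem:adm}.
Let $e_1,\dots,e_r$ be a basis of $F$ and let $n>1$ be an odd integer with
$nM=0$. Put
\begin{equation}\label{eq:B}
\Lambda=\Ker(\pi),\qquad B=F/n\Lambda,\qquad m=n^2.
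\end{equation}
Then $B$ is finite and $mB=0$.
Let $c_i:F\to\Z'$ send $\sum_k a_ke_k$ to the coefficient of the identity element
in $a_i\in\Z'[G]$.
Modulo $n$, the function $c_i$ is well defined on $B$.

\begin{lem}\label{lem:trace}
Let $\theta:M\to B$ be an $R$-homomorphism such that $\theta u:W\to B$ lifts to
an $R$-homomorphism $W\to F$. Then
\[
\sum_{i=1}^r c_i(\theta\pi(e_i))\equiv0\pmod n.
\]
\end{lem}

\begin{proof}
For an endomorphism of a lattice, let $\Tr$ denote its trace over $\Q$.
Right multiplication by $a$ on $\Q[G]$ has trace $\#G$ times the coefficient of
the identity in $a$.
Hence every $R$-endomorphism $\beta$ of $F$ satisfies
$\Tr(\beta)=\#G\cdot\sum_ic_i(\beta e_i)$.
It follows that the trace of an endomorphism of any finitely generated projective
$R$-module lies in $\#G\cdot\Z'$.

Let $\alpha:W\to F$ lift $\theta u$, and let $\beta:F\to F$ lift $\theta\pi$.
We regard $\gamma=(\alpha,\beta)$ as an endomorphism of $W\oplus F$ with image in
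$F$, so that $\Tr(\gamma)=\Tr(\beta)$.
Let $P=\Ker(u,\pi)$.
Then $\gamma(P)\subset n\Lambda\subset nP$, so $\gamma/n$ is an endomorphism of
the projective module $P$.
As $P$ has finite index in $W\oplus F$, we get $\Tr(\beta)\in n\#G\cdot\Z'$.
This is the assertion.
\end{proof}

\section{Surgery on number fields}\label{sec:surgery}

\subsection{The key theorem}\label{ss:key}

Let $H$ be a finite \'etale group scheme over $\Q$ of order $h\geq2$, and put
$N=h!$.
A \emph{local pair} $(E,\xi)$ consists of a local field $E$ of characteristic
zero and an $H$-torsor $\xi$ over $E$.
A \emph{cycle} $(A,\xi)$ consists of a nonempty finite product $A$ of totally
real number fields and an $H$-torsor $\xi$ over $A$.
The places of $A$ are those of its factors, and each place $v$ gives a local pair
$(A_v,\xi_v)$.
A torsor over a non-archimedean field is called unramified if it becomes trivial
over an unramified extension.

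\begin{thm}\label{thm:surgery}
Let $(A,\xi)$ be a cycle, $k$ a number field, and $\Sigma_0$ a nonempty finite
set of prime numbers.
Let $S_0$ be a set of places of $A$ above $\Sigma_0$ which is a disjoint union of
blocks, each block consisting of $N$ places with isomorphic local pairs.
Then there are a finite set of primes $\Sigma\supset\Sigma_0$ and a cycle
$(K,\zeta)$ with the following properties:
\begin{itemize}
\item[(a)] The places of $K$ above $\Sigma$ fall into two sets.
The first is in bijection, preserving local pairs, with the set of places of $A$
above $\Sigma$ that are not in $S_0$.
At the places of the second, $\zeta$ is trivial.
\item[(b)] $\zeta$ is unramified at all finite places not above $\Sigma$.
\item[(c)] Every real local pair of $(K,\zeta)$ is isomorphic to one of
$(A,\xi)$.
\item[(d)] The total space of $\zeta$ is the spectrum of a field, which is
linearly disjoint from $k$ over $\Q$ and has no roots of unity other than $\pm1$.
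In particular, $K$ is a field.
\end{itemize}
\end{thm}

The proof follows Moret-Bailly \cite{MB1} in finding $\Spec K$ in a linear system
with modulus on a curve.
The new points are the choice of a curve on which every block is divisible by
$N$, and the control of all places at once.

We shall apply the theorem in the following form.
Fix an $H$-torsor over $\R$, consider only cycles that have this torsor at all
real places, and assume that there is at least one such cycle.
Declare some isomorphism classes of non-archimedean local pairs to be
\emph{harmless}.
We require that they include all trivial torsors, and all unramified torsors of
sufficiently large residue characteristic.
Let $[E,\xi]$ denote the class of a local pair in the free abelian group on the
remaining isomorphism classes, with $[E,\xi]=0$ if the pair is harmless. Put
\[
\partial(A,\xi)=\sum_{v\nmid\infty}[A_v,\xi_v],
\]
and let $\cR$ be the subgroup generated by all the elements $\partial(A,\xi)$.

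\begin{cor}\label{cor:surgery}
Let $\alpha\in\cR$ have non-negative coefficients, and let $k$ be a number field.
Then $\alpha=\partial(K,\zeta)$ for a cycle $(K,\zeta)$ satisfying \textup{(d)}.
\end{cor}

\begin{proof}
Since $\partial$ is additive on disjoint unions, we can write
$\alpha=\partial(A_1,\xi_1)-\partial(A_2,\xi_2)$.
The union $(A,\xi)$ of the first cycle and $N-1$ copies of the second satisfies
$\partial(A,\xi)=\alpha+N\partial(A_2,\xi_2)$.
Apply Theorem \ref{thm:surgery} with $S_0$ accounting for the last term and with
$\Sigma_0$ sufficiently large.
\end{proof}

\subsection{Divisors with modulus}\label{ss:modulus}

In this subsection the ground field is $\R$ or $\Q_\ell$.
Let $C$ be a smooth projective geometrically connected curve of genus $g$, and
$Z$ a nonempty reduced divisor on $C$.
Put $C^0=C\setminus Z$ and $\delta=2g+\deg Z$.
Let $\Pic(C,Z)$ be the group of divisors on $C^0$ modulo the divisors of
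functions $f$ with $f|_Z=1$.
Its degree zero part $\Pic^0(C,Z)$ is the group of rational points of the
generalized Jacobian, an extension of the Jacobian of $C$ by a torus.
So $\Pic(C,Z)$ is a Lie group, and $N\Pic(C,Z)$ is an open subgroup.

We write $\cL(Y)=H^0(C,\cO(Y))$.
To \emph{move} a reduced effective divisor means to move each of its closed
points slightly inside $C^0(E)$, where $E$ is the residue field of that point.
For a divisor $Y$ on $C^0$ with $\deg Y\geq\delta$, the Riemann--Roch theorem
gives the following.
\begin{itemize}
\item[(P1)] The restriction map $\cL(Y)\to H^0(Z,\cO_Z)$ is surjective.
In particular the class of $Y$ contains an effective divisor.
\item[(P2)] If $Y$ is reduced and effective, the classes obtained by moving $Y$
fill a neighborhood of the class of $Y$.
Indeed, the transpose of the relevant differential has kernel
$H^0(C,\Omega^1(Z-Y))=0$.
\item[(P3)] If $Y$ is reduced and effective, it can be moved within its class so
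as to avoid any given finite set.
Indeed, take $Y+\dv(1+\varepsilon f)$ with $\varepsilon\neq0$ small, where
$f\in\cL(Y-Z)$ has a pole at every point of $Y$.
\end{itemize}

\begin{lem}\label{lem:real}
Let the ground field be $\R$.
Let $\Omega\subset C^0(\R)$ be open, and let $D_0\neq0$ be a sum of distinct
points of $\Omega$.
There are arbitrarily large integers $b$ for which there is a function $f$,
invertible along $Z$, such that $f|_Z$ is an $N$-th power and
$(1+Nb)D_0+\dv(f)$ is a sum of distinct points of $\Omega$.
\end{lem}

\begin{proof}
Let $T^0$ be the identity component of $H^0(Z,\cO_Z)^\times$; it is a divisible
group.
Let $\ol J$ be the quotient of $\Pic^0(C,Z)$ by the classes of the divisors
$\dv(f)$ with $f|_Z\in T^0$.
This is a compact abelian Lie group.
For $c\geq\delta$, let $\cS_c\subset\ol J$ be the set of classes of $Y-cD_0$,
where $Y$ runs over the sums of $c\deg D_0$ distinct points of $\Omega$.
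It is nonempty, and it is open by (P2).
By (P3) we have $\cS_c+\cS_{c'}\subset\cS_{c+c'}$.

Torsion is dense in $\ol J$, so $\cS_\delta$ contains a torsion element.
Hence $0\in\cS_{Nb}$ for arbitrarily large $b$.
Take a corresponding $Y$ disjoint from $D_0$, using (P3), and take $f$ with
$f|_Z\in T^0$ and $\dv(f)=Y-NbD_0$.
\end{proof}

Now let the ground field be $\Q_\ell$, and let an $H$-torsor over $C^0$ be given.
We call a divisor on $C^0$ \emph{split} if it is reduced and effective, and the
torsor is trivial at each of its closed points.
This property is preserved when the divisor is moved.

\begin{lem}\label{lem:padic}
Suppose that $C^0$ has a divisor of degree $a>0$.
Then every class in $N\Pic(C,Z)$ of degree at least $2N\delta a$ contains a split
divisor avoiding any given finite set.
\end{lem}

\begin{proof}
Let $c\geq\delta$, and let $\Pic^c$ be the set of classes of degree $c$.
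Let $\cS_c$ be the set of classes in $N\Pic^c$ that contain a split divisor.
It is open by (P2). We claim that it is dense in $N\Pic^c$.

By (P1), a class in $\Pic^c$ is represented by a sum of closed points.
Let $y$ be one of them, with residue field $E$.
The torsor at $y$ acquires a point over an extension of $E$ of degree at most
$h$, hence over an extension $E'$ of degree exactly $N=h!$.
Choose $y'\in C^0(E')$ close to $y$ and not defined over a proper subfield of
$E'$.
Then $y'$ is a closed point with trivial torsor, and its class is close to that
of $Ny$.
We can take all the points $y'$ distinct. This proves the claim.

Let $\gamma\in N\Pic^c$ with $c\geq2\delta a$, and put $c_1=\delta a$ and
$c_2=c-c_1$.
The sets $\cS_{c_1}$ and $\gamma-\cS_{c_2}$ are open and dense in the nonempty
set $N\Pic^{c_1}$, so they meet.
Thus $\gamma$ is the class of a sum of two split divisors.
By (P3) we can make them disjoint from each other and from the given set.
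\end{proof}

\subsection{Proof of Theorem \ref{thm:surgery}}\label{ss:pf_surgery}

Put $a=[A:\Q]$.

\medskip
\underline{Step 1.}
We represent torsors by points.
Embed $H$ in $\GL_h$ by the regular representation and put $X=\GL_h/H$.
This is a smooth affine geometrically integral variety of dimension $d=h^2$, and
$\GL_h\to X$ is an $H$-torsor.
By Hilbert's Theorem 90, taking fibers identifies $\GL_h(E)\backslash X(E)$ with
$H^1(E,H)$ for every field $E\supset\Q$.
If $E$ is a local field, the orbits are open.
Weak approximation for $\GL_h$ now shows the following: points $y_v\in X(A_v)$
representing $\xi_v$, at finitely many places $v$, can be approximated by a point
of $X(A)$ representing $\xi$.

Fix a smooth projective compactification $\ol X$ of $X$ and a projective
embedding of $\ol X$.
Consider $(d-1)$-tuples of forms of degree $a+1$.
Let $\cP$ be the Zariski open set of those tuples that cut out on $\ol X$ a
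smooth geometrically connected curve $C$ meeting the reduced boundary
$\ol X\setminus X$ transversally.
We denote the intersection by $Z$; it is nonempty because $X$ is affine.
The generalized Jacobians of the pairs $(C,Z)$ form a smooth commutative group
scheme over $\cP$ (see \cite[Chapters 8 and 9]{BLR}).

Let $Y\subset X$ be a reduced finite subscheme of degree at most $a$, over a
field of characteristic zero.
It imposes independent conditions on forms of degree $a+1$.
The forms vanishing on $Y$ generate its ideal sheaf and embed $\ol X\setminus Y$.
So, by Bertini's theorems \cite[Th\'eor\`eme 6.3]{Jo}, a general tuple vanishing
on $Y$ lies in $\cP$, and the inverse image $\wtil C\subset\GL_h$ of its curve
$C^0$ is geometrically connected.

\medskip
\underline{Step 2.}
We construct a curve over $\Q$ on which every block is divisible by $N$.
Let $\ell\in\Sigma_0$.
For each $v\mid\ell$, choose $y_v\in X(A_v)$ representing $\xi_v$ and having
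residue field $A_v$.
We use the same point for all places in a block, after identifying their local
pairs, and otherwise we take distinct closed points.
Choose a curve $C_\ell\in\cP(\Q_\ell)$ through all these points.
Then move the points of each block slightly along $C_\ell$, so that they become
distinct.
For a block $\{v_1,\dots,v_N\}$, the class of
\begin{equation}\label{eq:block}
\sum_{i=1}^N(y_{v_i}-y_{v_1})
\end{equation}
is close to zero, and so it lies in $N\Pic^0(C_\ell,Z_\ell)$.
Multiplication by $N$ on the relative generalized Jacobian is \'etale, hence open
on $\Q_\ell$-points.
Therefore the class \eqref{eq:block} stays divisible by $N$ when both the curve
and the points on it are perturbed.

Choose $x\in X(A)$ representing $\xi$ and very close to all the points $y_v$.
It is a closed immersion $\Spec A\to X$, since it is one over $\Q_\ell$ for
$\ell\in\Sigma_0$.
The space of tuples vanishing on $x$ has constant dimension and varies
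continuously with $x$.
By weak approximation in this space, we find a general rational tuple vanishing
on $x$ and close to $C_\ell$ for every $\ell\in\Sigma_0$.

We have obtained a pair $(C,Z)$ over $\Q$, a geometrically connected $H$-torsor
$\wtil C\to C^0$, and a reduced divisor $D_0\simeq\Spec A$ on $C^0$ over which
the torsor is $\xi$.
Moreover, for every prime $\ell$ we have
\begin{equation}\label{eq:D0}
D_0=D_\ell'+D_\ell''\ \text{ over }\Q_\ell,\qquad
D_\ell''\in N\Pic(C_{\Q_\ell},Z_{\Q_\ell}),
\end{equation}
where $D_\ell''$ consists of the points belonging to $S_0$.

\medskip
\underline{Step 3.}
We find local solutions in a single linear system.
Let $\Omega\subset C^0(\R)$ be the open set of points whose torsor occurs at a
real place of $(A,\xi)$.
Lemma \ref{lem:real} gives an integer $b\geq2\delta$ and a function $f_\infty$.
Put $D=(1+Nb)D_0$.
Choose $\vartheta\in H^0(Z,\cO_Z)^\times$, defined over $\Q$, such that
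$\vartheta^N$ is close to $f_\infty|_Z$.
By (P1) we may alter $f_\infty$ slightly in $\cL(D)\otimes\R$ so that
$f_\infty|_Z=\vartheta^N$.
The divisor $D+\dv(f_\infty)$ is still a sum of distinct points of $\Omega$.
Consider the affine space
\[
\mathbb A=\{f\in\cL(D)\mid f|_Z=\vartheta^N\}=f_0+\cL(D-Z)
\]
over $\Q$, where $f_0$ is a fixed rational point.

Choose $\Sigma\supset\Sigma_0$, containing the prime divisors of $N$, so large
that the following hold over $\Z[1/\Sigma]$.
The curve $C$ has a smooth projective model $\cC$.
The closure $\cZ$ of $Z$ is \'etale and disjoint from the closure $\ol D$ of $D$.
The torsor extends to a torsor over $\cC\setminus\cZ$ under a finite \'etale
model of $H$.
Finally, $\vartheta$ is a unit on $\cZ$, and $f_0$ is a section of $\cO(\ol D)$.

Take $f_1\in\Q(C)^\times$ with $f_1|_Z=\vartheta$, and let $\ell\in\Sigma$.
By \eqref{eq:D0}, the class of
\[
D-D_\ell'+N\dv(f_1)=D_\ell''+NbD_0+N\dv(f_1)
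\]
is divisible by $N$, and its degree is at least $2N\delta a$.
By Lemma \ref{lem:padic} it contains a split divisor $Y_\ell$ disjoint from
$D_\ell'$.
In other words, there is $f_\ell\in\mathbb A(\Q_\ell)$ with
\begin{equation}\label{eq:fl}
D+\dv(f_\ell)=D_\ell'+Y_\ell.
\end{equation}

\medskip
\underline{Step 4.}
We approximate the local solutions.
Let $\cL_\Sigma=H^0(\cC,\cO(\ol D-\cZ))$, which is a $\Z[1/\Sigma]$-lattice in
$\cL(D-Z)$.
Choose $g_0\in\cL_\Sigma$ with simple zeros along $Z$, and then a prime
$q\notin\Sigma$ such that the zeros of $g_0$ along $\cZ$ stay simple modulo $q$.

Consider the variety of pairs $(f,\wtil y)\in\mathbb A\times\wtil C$ such that
$\wtil y$ lies above $D+\dv(f)$.
Since $\cL(D-Z)$ has no base points, it is an affine bundle over $\wtil C$, and
so it is geometrically integral.
It is also finite and flat over $\mathbb A$, of degree $h\deg D$.
Enlarge $k$ so that it contains all roots of unity of degree at most $h\deg D$.
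By Hilbert's irreducibility theorem, the fiber over $f\in\mathbb A(\Q)$ is the
spectrum of a field linearly disjoint from $k$, unless $f$ lies in a certain thin
set.
A thin set misses a congruence class modulo some integer $q'$, which may be taken
prime to $q$ and to $\Sigma$ (see \cite[\S\S3.2--3.6]{Se2}).

We now look for
\[
f=\lambda f_0+g_1,\qquad\lambda=q^{N\kappa},\quad g_1\in\cL_\Sigma.
\]
We take $\kappa>0$ so divisible that $\lambda\equiv1\pmod{q'}$ and $\lambda$ is
$\ell$-adically close to $1$ for all $\ell\in\Sigma$.
On $g_1$ we impose the following conditions:
\begin{itemize}
\item $g_1$ is close to $f_\ell-f_0$ for each $\ell\in\Sigma$;
\item $g_1\equiv g_0\pmod q$, and $f_0+g_1$ lies in the above class modulo $q'$;
\item $g_1/\lambda$ is close to $f_\infty-f_0$ in $\cL(D-Z)\otimes\R$.
\end{itemize}
By the Chinese remainder theorem, the first two conditions hold on a coset of a
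full $\Z$-lattice, which does not depend on $\kappa$.
The third holds on a ball whose radius tends to infinity with $\kappa$.
So a solution exists for large $\kappa$.

\medskip
\underline{Step 5.}
Let $\Spec K=D+\dv(f)$, and let $\zeta$ be the restriction of $\wtil C$ to it.
The point $f/\lambda\in\mathbb A(\Q)$ avoids the thin set, which gives (d).
It is close to $f_\infty$, so $K$ is totally real and (c) holds.
For $\ell\in\Sigma$, the function $f$ is close to $f_\ell$, so (a) follows from
\eqref{eq:fl}.

It remains to prove (b).
The torsor is unramified at every place outside $\Sigma$ where the point
$\Spec K$ does not reduce into $\cZ$.
As $f|_{\cZ}=\lambda\vartheta^N$, such a reduction can occur only above $q$.
Let $y$ be a point of $\Spec K$ over $\ol\Q_q$ that reduces into $\cZ$, and let
$O$ be the completion of the maximal unramified extension of $\Z_q$.
Since $f\equiv g_0\pmod q$, the completed local ring of $\cC_O$ at the reduction
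of $y$ is $O[[z]]$, where $z=f-\lambda\vartheta_0^N$.
Here $\vartheta_0\in O^\times$ is the value of $\vartheta$ on the branch of $\cZ$
through this point, and this branch is given by $z=0$.

The ramification indices of $\wtil C$ along $Z$ divide $N$, and $q\nmid N$.
By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the torsor becomes trivial over
$O[[z^{1/N}]][1/z]$.
But $z(y)=-q^{N\kappa}\vartheta_0^N$ is an $N$-th power in $O$.
Hence the torsor is unramified at $y$.
This completes the proof of Theorem \ref{thm:surgery}. \qed

\section{Prescribing the ramification}\label{sec:ram}

In this section we prove Theorem \ref{thm:ram}.
We use the following special case of a theorem of Moret-Bailly \cite{MB2}; see
also Calegari \cite[Proposition 3.2]{Ca}.
One applies it over a totally real field having $E$ as a completion.

\begin{thm}\label{thm:MB}
Let $G_1$ be a finite group and $c\in G_1$ an element with $c^2=1$.
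Let $E/\Q_\ell$ be a finite extension and $\rho:\cG_E\to G_1$ a continuous
homomorphism.
Then there are a totally real number field $A$ and a homomorphism $\cG_A\to G_1$
that sends all complex conjugations to conjugates of $c$ and has local type
$(E,\rho)$ at some place.
\end{thm}

The reduction to Sylow subgroups below is a standard device for zero-cycles;
compare Harpaz--Wittenberg \cite{HW}.

\begin{proof}[Proof of Theorem \ref{thm:ram}]
We apply \S\ref{ss:key} to the constant group $H=G$ and to the real torsor given
by $j$.
Non-archimedean local pairs are then the same as types, and we declare the
negligible types harmless.
Cycles exist by Theorem \ref{thm:MB}.
A cycle satisfying (d) is a CM $G$-extension.
So by Corollary \ref{cor:surgery} it is enough to show that $[t]\in\cR$ for every
essential type $t=(E,\rho)$.

\underline{Step 1.}
Let $t'$ be the restriction of $t$ to an extension $E'/E$ of degree $d$.
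We show that $[t']-d[t]\in\cR$.
By Theorem \ref{thm:MB}, some cycle $(A,\xi)$ has type $t$ at a place $v$.
By weak approximation, there is a totally real extension $A'/A$ of degree $d$
with $A'\otimes_AA_v\simeq E'$ in which all other ramified finite places of $\xi$
split completely.
Then $\partial(A',\xi)-d\,\partial(A,\xi)=[t']-d[t]$.

\underline{Step 2.}
We show that $[t]\in\cR$ if the image $G_1$ of $\rho$ is a $p$-group.
For $p=2$ we have $[t]=0$. Let $p$ be odd.
Theorem \ref{thm:MB} with $c=1$ gives $\rho_1:\cG_A\to G_1$ of type $t$ at a
place $v$.
Choose a totally odd character $\chi:\cG_A\to\langle j\rangle$ that is trivial at
$v$ and ramified at every other ramified place of $\rho_1$.
At those places the image of inertia under $\rho_1\chi$ contains $j$, because
$G_1$ has odd order.
Hence $\partial(A,\rho_1\chi)=[t]$.

\underline{Step 3.}
In general, let $d_p$ be the index of a Sylow $p$-subgroup in the image of
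$\rho$.
Steps 1 and 2 give $d_p[t]\in\cR$ for every $p$.
The integers $d_p$ have no common factor, so $[t]\in\cR$.
\end{proof}

\section{The realization of admissible modules}\label{sec:main}

In this section we prove (i) $\Rightarrow$ (ii) in Theorem \ref{thm:main}.
Let $M$ be admissible for the essential types $t_1,\dots,t_s$.
We keep the notation $u$, $\pi$, $F$, $e_i$, $c_i$, $n$, $m$, $\Lambda$, $B$ of
\S\ref{ss:trace}.

\subsection{A criterion for splitting}\label{ss:split}

For a Galois module $X$ killed by $m$, put $X^*=\Hom(X,\mu_m)$.
We consider the finite \'etale group scheme
\[
H=(M\times B^*)\rtimes G
\]
over $\Q$, on which $\cG_\Q$ acts through $\mu_m$.
An $H$-torsor over a field $E$ is given by a triple $(\rho,x,y)$, up to
conjugation by $G$.
Here $\rho:\cG_E\to G$ is a homomorphism, through which $\cG_E$ acts on $M$ and
$B$, and
\[
x\in H^1(E,M),\qquad y\in H^1(E,B^*).
\]
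Over $\R$ we fix the torsor for which $\rho$ sends complex conjugation to $j$.
It is unique, since $M$ and $B$ have odd order.

Over the field $E_\rho$ cut out by $\rho$, evaluation at $b\in B$ is a Galois map
$B^*\to\mu_m$.
So by Kummer theory $y$ defines a $\Gal(E_\rho/E)$-equivariant homomorphism
\[
\eta_y:B\to E_\rho^\times/E_\rho^{\times m}.
\]
If $E$ is a non-archimedean local field, we put
$\nu(y)=\ord_{E_\rho}\circ\,\eta_y\in\Hom(B,\Z/m)$.

\begin{defn}\label{defn:integral}
Let $(\rho,x,y)$ be a torsor over a non-archimedean local field.
\begin{itemize}
\item[(1)] It is \emph{integral} if $x$ is unramified over $E_\rho$ and
$\nu(y)=0$.
\item[(2)] It is \emph{harmless} if it is integral and $\rho$ is negligible.
\item[(3)] It is an \emph{$i$-th marker}, where $1\leq i\leq r$, if after
conjugation $\rho$ is trivial, $x$ is the unramified homomorphism sending
Frobenius to $\pi(e_i)$, and $\nu(y)=nc_i$.
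\end{itemize}
\end{defn}

This notion of harmless pair meets the requirements of \S\ref{ss:key}.
Markers are not harmless, since $nc_i(e_i)=n/2\neq0$ in $\Z/m$.

\begin{prop}\label{prop:split}
Let $(\rho,x,y)$ be a torsor over $K$ such that $\rho$ defines a CM $G$-extension
$L/K$.
Suppose that it is an $i$-th marker at a place $\fq_i$ for $1\leq i\leq r$, these
places being distinct, and that it is integral at all other finite places.
Then $M$ is a direct summand of $\Cl_L^-$.
\end{prop}

\begin{proof}
Choose places $w_i\mid\fq_i$ of $L$ at which the conditions of Definition
\ref{defn:integral}(3) hold without conjugation.
Let $\Div_L$ be the group of fractional ideals of $L$, written additively.
Define an $R$-linear map $\mathfrak a:F\to\Div_L^-$ by
$\mathfrak a(e_i)=\frac{1-j}{2}w_i$.
Then $\ord_{w_i}\mathfrak a(e)=c_i(e)$ for all $e\in F$.

The restriction of $x$ to $L$ is an everywhere unramified $G$-equivariant
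homomorphism.
By class field theory it gives $\phi:\Cl_L^-\to M$, and
$\phi([\mathfrak a(e)])=\pi(e)$ for all $e\in F$.

Since $F$ is free, we can lift $F\to B\xrightarrow{\eta_y}(L^\times)^-/m$ to an
$R$-linear map $\alpha:F\to(L^\times)^-$.
We have $\dv\alpha(e)\equiv n\mathfrak a(e)$ modulo $m\Div_L^-$.
Indeed, at $w_i$ this is the marker condition, at the conjugates of $w_i$ it
follows by equivariance, and elsewhere it is the condition $\nu(y)=0$.
As $m=n^2$, we can write
\[
\dv\alpha(e)=n\bigl(\mathfrak a(e)+n\mathfrak b(e)\bigr)
\]
with an $R$-linear map $\mathfrak b:F\to\Div_L^-$.

Let $e\in\Lambda$.
Then $ne$ is zero in $B$, so $\alpha(ne)$ is the $m$-th power of some
$\gamma\in(L^\times)^-$.
Comparing divisors gives $\mathfrak a(e)+n\mathfrak b(e)=\dv\gamma$.
Hence $e\mapsto[\mathfrak a(e)+n\mathfrak b(e)]$ factors through an $R$-linear
map $\sigma:M=F/\Lambda\to\Cl_L^-$.
Finally $\phi\sigma=\mathrm{id}_M$, because $nM=0$.
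\end{proof}

\subsection{Removable places}\label{ss:removable}

We call a local pair \emph{auxiliary} if its field is $\Q_\ell$ with
$\ell\equiv1\pmod{4m}$ and its torsor has the form $(1,x,0)$ or $(1,0,y)$.

\begin{lem}\label{lem:aux}
The class of every auxiliary pair lies in $\cR$.
\end{lem}

\begin{proof}
Let $k_0=\Q(\sqrt{-1})$, and let $\chi:\cG_\Q\to\langle j\rangle$ be the
character with kernel $\cG_{k_0}$.
We use cycles over $\Q$ with $\rho=\chi$; all their types are negligible.
Write $\ell=\varpi\ol\varpi$ in $\Z[\sqrt{-1}]$, and identify $\Q_\ell$ with the
completion at $\varpi$.

\underline{Case 1.}
The torsor is $(1,x,0)$.
The field $k_0$ has class number one and four units.
So for every prime $q\equiv1\pmod{4m}$ there is a character
$\psi_q:\cG_{k_0}\to\Z/m$ which is unramified outside $q$, surjective on the
inertia groups above $q$, and inverted by complex conjugation.
For $a\in M$ we may regard $\psi_qa$ as a class in $H^1(\Q,M)$.
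If $q\neq\ell$, the value of $\psi_q$ on the Frobenius of $\varpi$ generates
$\Z/m$ if and only if $\varpi/\ol\varpi$ generates
$\mathbb F_q^\times/\mathbb F_q^{\times m}$.

Let $k_1$ be the compositum of $k_0(\mu_m)$ and the field cut out by $\psi_\ell$.
It is abelian over $k_0$ and Galois over $\Q$.
For a prime $p\mid m$, the element $\varpi/\ol\varpi$ is not a $p$-th power in
$k_0$, and $\mu_p\not\subset k_0$.
Hence it is not a $p$-th power in $k_1$.
So $k_1(\sqrt[m]{\varpi/\ol\varpi})/k_1$ is cyclic of degree $m$.
By Chebotarev's theorem, there is a prime $q\neq\ell$ that splits completely in
$k_1$ and has a factor that is inert in this extension.

For this $q$, the restrictions of $\psi_\ell$ and $\psi_q$ generate
$\Hom(\cG_{\Q_\ell},\Z/m)$.
So $\psi_\ell a+\psi_qa'$ restricts to $x$ at $\ell$ for suitable $a,a'\in M$.
At $q$ it agrees with $\psi_qa'$, since $\psi_\ell$ is trivial there. Therefore
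\[
[\Q_\ell,(1,x,0)]
=\partial\bigl(\Q,(\chi,\psi_\ell a+\psi_qa',0)\bigr)
-\partial\bigl(\Q,(\chi,\psi_qa',0)\bigr).
\]

\underline{Case 2.}
The torsor is $(1,0,y)$.
Choose a Gaussian prime $\varpi'$ of odd prime norm $q\neq\ell$ such that
$\varpi'/\ol{\varpi'}$ is a primitive root modulo $\varpi$ and
$\varpi'\equiv1+\sqrt{-1}\pmod m$.
The elements $\varpi/\ol\varpi$ and $\varpi'/\ol{\varpi'}$ define Kummer classes
$\kappa,\kappa'\in H^1(\Q,\mu_m(\chi))$, whose restrictions generate
$\Q_\ell^\times/\Q_\ell^{\times m}$.
Each $\beta\in\Hom(B,\Z/m)$ gives a map $\mu_m(\chi)\to B^*$.
Decomposing $B$ into cyclic groups shows that
$H^1(\Q_\ell,B^*)=\Hom(B,\Z/m)\otimes\Q_\ell^\times$.
So $\beta\kappa+\beta'\kappa'$ restricts to $y$ at $\ell$ for suitable
$\beta,\beta'$.

Since $q\equiv2\pmod m$, every unit of $\Q_q$ is an $m$-th power, and $\kappa$ is
trivial at $q$.
Moreover, $\kappa$ is represented by a unit away from $\ell$, and $\kappa'$ by a
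unit away from $q$. Therefore
\[
[\Q_\ell,(1,0,y)]
=\partial\bigl(\Q,(\chi,0,\beta\kappa+\beta'\kappa')\bigr)
-\partial\bigl(\Q,(\chi,0,\beta'\kappa')\bigr).\qedhere
\]
\end{proof}

\subsection{Two lemmas on duality}\label{ss:duality}

We write $\langle\ ,\ \rangle$ for the local Tate pairing, with values in
$\Q/\Z$.

\begin{lem}\label{lem:local}
Let $t=(E,\rho)$ be a type.
For $b\in B$, let $\kappa_b\in H^1(E_\rho,B)$ be the unramified homomorphism that
sends Frobenius to $b$.
\begin{itemize}
\item[(1)] For $y\in H^1(E,B^*)$ we have
$\langle\cores\kappa_b,y\rangle=\pm\nu(y)(b)/m$, with a universal sign.
\item[(2)] If $\rho$ is trivial, then $\nu:H^1(E,B^*)\to\Hom(B,\Z/m)$ is
surjective.
\item[(3)] Let $z\in Z^1(\cD_t,B)$ be orthogonal to all $y$ with $\nu(y)=0$.
Then the corresponding map $W_t\to B$ lifts to $F$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By the projection formula, the left side is the pairing over $E_\rho$ of
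$\eta_y(b)$ with the unramified character sending Frobenius to $1\in\Z/m$.
By local class field theory this is the valuation of $\eta_y(b)$ divided by $m$,
up to sign.

(2) By (1) and local duality, $\nu$ is dual to the injective map
$b\mapsto\kappa_b$.

(3) By (1) and local duality, the class of $z$ is $\cores\kappa_b$ for some $b$.
In other words, it lies in the image of the corestriction
$B=H^1(\Z,B)\to H^1(\cD_t,B)$.
The map $F=H^1(\Z,F)\to H^1(\Z,B)$ is surjective, so this class lifts to
$H^1(\cD_t,F)$.
Coboundaries lift as well.
Hence $z$ lifts to $Z^1(\cD_t,F)$, and we conclude by \eqref{eq:Z1}.
\end{proof}

\begin{lem}\label{lem:PT}
Let $K$ be a number field and $X$ a finite $\cG_K$-module killed by $m$.
Let $K'/K$ be a finite Galois extension that contains $\mu_{4m}$ and trivializes
$X$.
Let $S$ be a finite set of finite places containing those that divide $2m$ or
ramify in $K'$.
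Suppose that classes $x_v\in H^1(K_v,X)$ for $v\in S$ satisfy
\[
\sum_{v\in S}\langle a,x_v\rangle=0\qquad\text{for all }a\in H^1(K'/K,X^*).
\]
Then they are the localizations of a class in $H^1(K,X)$ which, outside $S$, is
ramified only at places $v$ that split completely in $K'$ and have $K_v=\Q_\ell$
for some $\ell$.
\end{lem}

\begin{proof}
The classes in $H^1(K,X^*)$ unramified outside $S$ form a finite group.
Such a class, unless it lies in $H^1(K'/K,X^*)$, restricts to a nonzero
homomorphism on $\cG_{K'}$.
By Chebotarev's theorem it is then locally nonzero at some place $v\notin S$ of
the stated kind.
Let $S'$ consist of one such place for each of these classes.

By the Poitou--Tate sequence \cite[(8.6.10)]{NSW}, the family $(x_v)$ comes from
a class unramified outside $S\cup S'$ if it is orthogonal to all classes in
$H^1(K,X^*)$ that are unramified outside $S$ and locally zero on $S'$.
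The archimedean places play no role, since $m$ is odd.
By the choice of $S'$, all these classes lie in $H^1(K'/K,X^*)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:pf_main}

Only (i) $\Rightarrow$ (ii) and the last assertion remain to be shown.

\medskip
\underline{Step 1.}
By Theorem \ref{thm:ram}, there is a CM $G$-extension $L_0/K_0$ with $L_0$
linearly disjoint from $\Q(\mu_{4m})$, whose essential types are $t_1,\dots,t_s$.
Let $v_1,\dots,v_s$ be the corresponding places, and let $\rho_0:\cG_{K_0}\to G$
be the corresponding homomorphism.
We choose the decomposition groups at the $v_i$ so that $\rho_0$ restricts to the
homomorphisms used to define the $W_{t_i}$.
Choose distinct places $\fq_1,\dots,\fq_r$ that split completely in $L_0$.
Let $S$ consist of the $\fq_i$ and of the finite places that divide $2m$ or
ramify in $L_0$.

\medskip
\underline{Step 2.}
We construct $x\in H^1(K_0,M)$.
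By \eqref{eq:Z1}, the restriction of $u$ to $W_{t_i}$ is a cocycle
$z_i\in Z^1(\cD_{t_i},M)$.
We prescribe the class of $z_i$ at $v_i$, the unramified homomorphism sending
Frobenius to $\pi(e_i)$ at $\fq_i$, and zero at the other places of $S$.

The automorphism of $L_0(\mu_{4m})$ that is $j$ on $L_0$ and trivial on
$\mu_{4m}$ is central in the Galois group over $K_0$, and it acts on $M^*$ as
$-1$.
Hence $H^1(L_0(\mu_{4m})/K_0,M^*)=0$, and Lemma \ref{lem:PT} gives $x$ with the
prescribed localizations.
Let $S_x$ be the set of places outside $S$ where $x$ is ramified.

\medskip
\underline{Step 3.}
We construct $y\in H^1(K_0,B^*)$.
Let $L_1/L_0$ be the extension cut out by the restriction of $x$.
This restriction identifies $\Gal(L_1/L_0)$ with $M$, since the $\pi(e_i)$
generate $M$.
Put $K'=L_1(\mu_{4m})$.

As $H^1(G,B)=0$, restriction embeds $H^1(K'/K_0,B)$ in $\Hom_G(\Gal(K'/L_0),B)$.
Every such homomorphism kills $\Gal(K'/L_1)$, on which $j$ acts trivially. Hence
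\[
H^1(K'/K_0,B)=\{\theta x\mid\theta\in\Theta\},\qquad\Theta=\Hom_R(M,B).
\]

We shall apply Lemma \ref{lem:PT} to $B^*$, $K'$ and $S\cup S_x$.
At $\fq_i$ we prescribe a class $y_{\fq_i}$ with $\nu(y_{\fq_i})=nc_i$, which
exists by Lemma \ref{lem:local}(2).
At $v_i$ we allow any class $y_i$ with $\nu(y_i)=0$.
At the remaining places of $S\cup S_x$ we prescribe zero.
By Lemma \ref{lem:local}(1), the condition to be satisfied is
\begin{equation}\label{eq:rec}
\sum_{i=1}^s\langle\theta z_i,y_i\rangle
=\mp\frac1n\sum_{i=1}^rc_i(\theta\pi(e_i))
\qquad\text{for all }\theta\in\Theta.
\end{equation}
Both sides are characters of the finite group $\Theta$.
As the $y_i$ vary, the left side runs through a subgroup of the character group.
So \eqref{eq:rec} is solvable provided that the right side vanishes at every
$\theta$ killed by this subgroup.

For such a $\theta$, each $\theta z_i$ is orthogonal to all $y_i$ with
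$\nu(y_i)=0$.
By Lemma \ref{lem:local}(3), the map $\theta u:W\to B$ lifts to $F$.
Lemma \ref{lem:trace} now shows that the right side of \eqref{eq:rec} vanishes at
$\theta$.
Thus \eqref{eq:rec} has a solution, and Lemma \ref{lem:PT} gives $y$.

\medskip
\underline{Step 4.}
Consider the cycle $(K_0,(\rho_0,x,y))$.
At $v_i$ it is integral and of type $t_i$, and at $\fq_i$ it is an $i$-th marker.
Let $\alpha$ be the sum of the classes of these $s+r$ local pairs.

The local pairs at the places of $S_x$ are auxiliary, because these places split
completely in $L_0(\mu_{4m})$ and $y$ is zero there.
The pairs at the ramified places of $y$ outside $S\cup S_x$ are auxiliary too,
because these places split completely in $K'$.
All other local pairs are harmless.
So Lemma \ref{lem:aux} gives $\alpha\in\cR$.

By Corollary \ref{cor:surgery}, we have $\alpha=\partial(K,\zeta)$ for a cycle
satisfying Theorem \ref{thm:surgery}(d), with $k$ any given number field.
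The image of $\zeta$ under $H\to G$ is a CM $G$-extension $L/K$ such that
$\mu(L)=\{\pm1\}$ and $L$ is linearly disjoint from $k$.
Its essential types are exactly $t_1,\dots,t_s$.
The torsor $\zeta$ has one $i$-th marker for each $i$ and is integral at all
other finite places.
By Proposition \ref{prop:split}, we have $\Cl_L^-\simeq M\oplus Q$ for some $Q$.

\medskip
\underline{Step 5.}
Both $M$ and $\Cl_L^-$ are admissible for $t_1,\dots,t_s$, the latter by
Proposition \ref{prop:nec}.
So for every subgroup $G'\subset G$ and every $i$, the finite groups
$\hat H^i(G',M)$ and $\hat H^i(G',M)\oplus\hat H^i(G',Q)$ are both isomorphic to
$\hat H^i(G',W)$.
Hence $Q$ is c.t.
This completes the proof of Theorem \ref{thm:main}. \qed

\begin{rem}\label{rem:T}
The same realization holds for the modified class groups $\Cl_L^{T,-}$ used in
\cite{GK2}.
Take $L$ linearly disjoint from $\Q(\mu_n)$.
Let $T$ consist of one place of odd norm congruent to $2$ modulo $n$ that splits
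completely in $L$.
The kernel of $\Cl_L^{T,-}\to\Cl_L^-$ is then c.t.\ and of order prime to $n$.
So $\Cl_L^{T,-}$ is again the direct sum of $M$ and a c.t.\ module.
In view of Proposition \ref{prop:compare}, Theorem \ref{thm:main} therefore
contains \cite[Theorem 1.2]{GK2}.
\end{rem}

\begin{rem}\label{rem:Q}
One cannot always achieve $Q=0$.
The reason is the one found by Bartel and Lenstra \cite{BL} for $K=\Q$.
Let $G$ be cyclic of order $58$, and let $O=\Z[\zeta_{29},1/58]$, regarded as an
$R$-algebra through a faithful character.
The field $\Q(\zeta_{29})$ has class number $8$, and its primes above $2$ and
$29$ are principal.
So $O$ has a non-principal maximal ideal $\mathfrak p$.
The module $M=O/\mathfrak p$ is c.t., hence admissible.
On the other hand, if $\mu(L)=\{\pm1\}$, the results of Dasgupta and Kakde
\cite{DK} show that the Fitting ideal of $O\otimes_R\Cl_L^-$ is generated by an
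$L$-value, and so it is principal.
Thus $\Cl_L^-\not\simeq M$.
\end{rem}

\end{document}
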